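# A short proof of Harrison's fundamental theorem for differential chains in a flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison's operator calculus of differential chains culminates in a fundamental theorem of calculus for chains in a flow, with accompanying Stokes and Reynolds theorems. We give a short self-contained proof. The flowing chain is the Riemann integral of a continuous curve in a Banach space. The theorem therefore needs to be checked only at a single point, where it is the one-variable fundamental theorem of calculus. The proof uses no boundary operator, retraction, prederivative or product of chains. We also recover the operator calculus and determine the regularity that the statement requires of the vector field.

## 1. The theorem

### Definitions

We follow Harrison [H]. Let $U\subset\mathbb R^n$ be any open set, and give the space $\Lambda_k$ of $k$-vectors the mass norm. A *Dirac $k$-chain* is a finite sum of *elements* $(p;\alpha)$, where $p\in U$, $\alpha\in\Lambda_k$, and $(p;\alpha)$ is linear in $\alpha$.

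Put $\Delta_u(p;\alpha)=(p+u;\alpha)-(p;\alpha)$. A *difference chain* of order $j\ge0$ is a chain $\Delta_{u_1}\cdots\Delta_{u_j}(p;\alpha)$ whose parallelepiped $p+\sum_i[0,1]u_i$ lies in $U$. Its *cost* is $|u_1|\cdots|u_j||\alpha|$. For a Dirac chain $Q$, let $\|Q\|_r$ be the infimum of the total cost over all decompositions of $Q$ into difference chains of order at most $r$. The completion $X^r_k=X_k^r(U)$ is Harrison's space $\hat{\mathcal B}^r_k(U)$ of *differential chains*.

For a map $f$ from $U$ to a finite-dimensional normed space, put $\Delta_uf(p)=f(p+u)-f(p)$. Let $|f|_j$ be the least constant such that
$$|\Delta_{u_1}\cdots\Delta_{u_j}f(p)|\le |f|_j\,|u_1|\cdots|u_j|$$
for all parallelepipeds in $U$. Write $f\in B^r$ if $\|f\|_r:=\max_{0\le j\le r}|f|_j$ is finite. The $k$-forms of this class make up $B^r_k$. They pair with chains by $\langle(p;\alpha),\omega\rangle=\omega(p;\alpha)$, and $B^r_k$ is the dual of $X^r_k$ (see §2).

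The *support* of $J\in X_k^r$ consists of the points $p\in\overline U$ such that every ball about $p$ contains the support of some $\omega\in B^r_k$ with $\langle J,\omega\rangle\neq0$.

Pushforward is defined on elements by $F_*(p;\alpha)=(F(p);\Lambda_kDF(p)\alpha)$ and extended by continuity. If $F$ is defined only near the support of $J$, one approximates $J$ by Dirac chains supported there. Derivatives of Lipschitz objects are taken almost everywhere and identified with their continuous representatives when these exist.

### Statement

**Theorem A** (the fundamental theorem for chains in a flow, [H, §12.2]). *Let $r\ge1$ and $0\le k\le n$. Let $J\in X_k^r$ have compact support $K\subset U$. Let $V\in B^r$ be a vector field whose Lie derivative satisfies*
$$L_V(B_k^{r+1})\subset B_k^r.\tag{H}$$
*Let $I\ni0$ be a compact interval on which the flow $\phi_t$ of $V$, started in $K$, exists in $U$.*

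*Then $J_t=\phi_{t*}J$ is a well-defined continuous curve $I\to X_k^r$. For $a,b\in I$, the flowing chain*
$$[J]_a^b=\int_a^bJ_t\,dt\ \in X_k^r$$
*satisfies*
$$\langle J_b,\omega\rangle-\langle J_a,\omega\rangle=\langle[J]_a^b,L_V\omega\rangle=\int_a^b\langle J_t,L_V\omega\rangle\,dt\tag{1}$$
*for every $\omega\in B_k^{r+1}$. More generally, (1) holds whenever $\omega$ and $L_V\omega$ both belong to $B_k^r$.*

Condition (H) says only that the integrand in (1) can be paired with a chain of class $r$. It is tacit in [H], and it holds whenever $V\in B^{r+1}$. In §5 we show that without it $J_t$ need not exist. We also check there that our flowing chain is Harrison's, after a necessary sign correction in her definition.

### Previous work and what is new

The only proof of this theorem that I know is Harrison's. She builds the flowing chain in $U\times\mathbb R$. Her argument uses:

- the chain representing an interval [H, §4];
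- pushforward [H, §7];
- retraction, prederivative, directional boundary and their naturality [H, §8];
- the Cartesian wedge product and its Leibniz rule [H, §11].

Related transport theorems have different scopes. Seguin and Fried [SF] use Harrison's calculus to treat chains that need not move by a flow. Falach and Segev treat compactly supported currents with smooth motions and forms [FS1], and flat chains of finite mass with Lipschitz motions [FS2]. Bonicatto, Del Nin and Rindler [BDR] treat normal currents and Lipschitz fields. Theorem A allows infinite mass and finite smoothness at the same time.

The new contribution is the proof in §3. Of the ingredients listed above it keeps only a bound for pushforward, which we prove. The last sentence of Theorem A and the regularity analysis in §5 are also additions to [H]. Section 4 derives the operator calculus and the Stokes and Reynolds theorems. No result about differential chains is assumed.

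The tools are classical. The duality in §2 is due to Harrison, following Whitney [W]. Lemma 1(a) appears in Pugh's thesis [P]. Working with transposed operators goes back to de Rham, and is used for several estimates in [H] and [P]. For $k=0$ and $r=1$, the idea of viewing a flow as a strongly continuous family of operators on the closed span of Dirac masses appears in Hille and Worm [HW].

## 2. Preliminaries

**Lemma 1.**

(a) *If $|f|_1,|f|_2<\infty$, then $f$ is $C^1$. If $f$ is $C^1$, then $|Df|_j=|f|_{j+1}$ for all $j\ge0$. Hence, for $r\ge1$, $\|f\|_r\le C$ means that $f,Df,\dots,D^{r-1}f$ exist and are bounded by $C$, and that $D^{r-1}f$ is locally $C$-Lipschitz.*

(b) *For any bilinear product with $|xy|\le|x||y|$, we have $\|fg\|_r\le2^r\|f\|_r\|g\|_r$.*

(c) *If $F:U\to U'$ satisfies $|F|_1,\dots,|F|_r\le L$, then $\|g\circ F\|_r\le C(r,L)\|g\|_r$.*

*Proof.* (a) Subdividing segments shows that $|f|_1\le C$ if and only if $f$ is locally $C$-Lipschitz. For $f\in C^1$ and $\Delta=\Delta_{u_1}\cdots\Delta_{u_j}$,
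$$\Delta\Delta_vf(p)=\int_0^1(\Delta Df)(p+sv)\,v\,ds.$$
This gives $|f|_{j+1}\le|Df|_j$. Replacing $v$ by $hv$, dividing by $h$ and letting $h\to0$ gives the reverse inequality.

Now suppose $|f|_1,|f|_2<\infty$. On a ball compactly contained in $U$, the mollifications of $f$ obey the same two bounds. Their first and second derivatives are therefore uniformly bounded, and $f\in C^1$ by Arzelà–Ascoli.

(b), (c) These are immediate for $r\le1$. For $r\ge2$, use induction, part (a), and the formulas $D(fg)=(Df)g+f\,Dg$ and $D(g\circ F)=(Dg\circ F)\,DF$. ∎

**Duality.** A linear functional on Dirac chains is an arbitrary map $\omega:U\to\Lambda_k^*$. It is bounded by $C\|\cdot\|_r$ exactly when its absolute value on each difference chain of order at most $r$ is at most $C$ times the cost. This is the condition $\|\omega\|_r\le C$. Smooth bump forms separate Dirac chains, so $\|\cdot\|_r$ is a norm on them. Thus $(X^r_k)^*=B^r_k$ isometrically, and by Hahn–Banach
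$$\|J\|_r=\sup\{\langle J,\omega\rangle:\|\omega\|_r\le1\}.\tag{2}$$

We will use the following immediate consequence.

**Extension principle.** *Let $T$ be a linear map from Dirac chains to $X^s$, and define $(T^*\omega)(p;\alpha)=\langle T(p;\alpha),\omega\rangle$. If $\|T^*\omega\|_r\le C\|\omega\|_s$ for all $\omega\in B^s$, then $T$ extends to an operator $X^r\to X^s$ of norm at most $C$, and $\langle TJ,\omega\rangle=\langle J,T^*\omega\rangle$.*

For example, $m_f(p;\alpha)=(p;f(p)\alpha)$ has norm at most $2^r\|f\|_r$ on $X^r$.

The next lemma is needed only because the flow is local.

**Lemma 2.** *If $J\in X_k^r$ has compact support $K\subset U$, then $J$ is a limit of Dirac chains supported in any given neighbourhood $N\subset U$ of $K$.*

*Proof.* Choose a smooth $\psi$ with compact support in $N$ and $\psi=1$ near $K$. Choose $\zeta\in C_c^\infty(\mathbb R^n)$ equal to $1$ near $0$, and put $\zeta_R(x)=\zeta(x/R)$ for $R\ge1$. The operators $m_{\zeta_R}$ are uniformly bounded and eventually fix each Dirac chain. Hence $m_{\zeta_R}J\to J$.

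For $\omega\in B_k^r$, the form $\zeta_R(1-\psi)\omega$ is supported in a compact subset of $\overline U\setminus K$. By the definition of support and a finite smooth partition of unity, $J$ annihilates this form. Letting $R\to\infty$ gives $J=m_\psi J$. So if Dirac chains $Q_i$ converge to $J$, then so do the chains $m_\psi Q_i$. ∎

We also use the standard theorem on dependence on initial data: *the time-$t$ maps of a locally $C^{m,1}$ vector field are locally $C^{m,1}$, with bounds locally uniform in time and space.* For $m=0$ this is Gronwall's inequality. The general case follows by induction, because the flow of a $C^1$ field $Y$ is $C^1$ [Ha, Ch. V] and its tangent map is the flow of $(x,v)\mapsto(Y(x),DY(x)v)$.

## 3. Proof of Theorem A

The coordinate formula for the Lie derivative is
$$(L_V\omega)(p;\alpha)=\big(D\omega(p)V(p)\big)(\alpha)+\omega(p;A(p)\alpha),\tag{3}$$
where
$$A(p)(v_1\wedge\dots\wedge v_k)=\sum_i v_1\wedge\dots\wedge DV(p)v_i\wedge\dots\wedge v_k.$$
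Applying (H) to constant forms shows that $A\in B^r$.

By the variational equation, pushforward moves an element according to the system
$$\dot p=V(p),\qquad\dot\alpha=A(p)\alpha.\tag{4}$$
(If $V$ is not $C^1$, see §5.1 for this identification.) The second equation is linear, so solutions exist as long as $\phi_t(p)$ does. Write them as $(\phi_t(p),M_t(p)\alpha)$.

**Step 1: the curve exists.** Choose an open $W\supset K$ with compact closure in $U$ such that the flow exists on $I\times\overline W$. Choose $\chi\in C_c^\infty(W)$ equal to $1$ near $K$. Define
$$T_t(p;\alpha)=\chi(p)\,\big(\phi_t(p);M_t(p)\alpha\big),$$
with value $0$ for $p\notin W$.

System (4) is locally $C^{r-1,1}$, so $\phi_t$ and $M_t$ are bounded in $B^r(W)$, uniformly for $t\in I$. By Lemma 1, the form $T_t^*\omega=\chi\,(\omega\circ\phi_t)M_t$, extended by zero, has norm at most $C\|\omega\|_r$. Hence the $T_t$ extend to uniformly bounded operators on $X_k^r$.

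On Dirac chains supported where $\chi=1$, the operator $T_t$ is the pushforward. By Lemma 2, $J_t$ exists and equals $T_tJ$, whatever the choice of $\chi$.

**Step 2: the curve is continuous.** Since $r\ge1$,
$$\|(q;\beta)-(p;\alpha)\|_r\le|q-p||\alpha|+|\beta-\alpha|$$
whenever the segment $[p,q]$ lies in $U$. So $t\mapsto T_tQ$ is continuous for every Dirac chain $Q$. As $Q\to J$, these curves converge uniformly to $t\mapsto J_t$, which is therefore continuous. The same holds for any chain in place of $J$.

In particular the Riemann integral $[J]_a^b$ exists in $X_k^r$. Bounded functionals commute with this integral, which gives the second equality in (1).

**Step 3: the identity.** It remains to prove
$$\langle T_bQ,\omega\rangle-\langle T_aQ,\omega\rangle=\int_a^b\langle T_tQ,L_V\omega\rangle\,dt\tag{5}$$
for $Q=J$. Both sides are bounded linear functionals of $Q\in X_k^r$, so it suffices to take $Q=(p;\alpha)$ with $p\in W$. If $\omega$ is $C^1$, the chain rule with (3) and (4) gives
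$$\frac d{dt}\,\omega\big(\phi_t(p);M_t(p)\alpha\big)=(L_V\omega)\big(\phi_t(p);M_t(p)\alpha\big).\tag{6}$$
Multiply by $\chi(p)$ and integrate from $a$ to $b$. This proves (1) for all $\omega\in B_k^{r+1}$, and proves the more general assertion when $r\ge2$.

For the more general assertion when $r=1$, Rademacher's theorem shows that $\omega$ is differentiable and satisfies (3) outside a null set. Each $\phi_t$ is locally bi-Lipschitz. By Fubini, for almost every $p$, equation (6) therefore holds for almost every $t$. The function being differentiated is Lipschitz in $t$, so (5) holds for almost every $p$. It then holds for all $p$ by continuity. ∎

## 4. The operator calculus, Stokes and Reynolds

The operators below were not needed for Theorem A, but they appear in the statements of its corollaries.

**Theorem B** ([H, §§6–9]). *Each chain operator $T$ in the table is bounded and satisfies $\langle TJ,\omega\rangle=\langle J,T^*\omega\rangle$. In the last two rows, $r\ge1$.*

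| $T$ | $T^*\omega$ | Spaces | Coefficients |
|---|---|---|---|
| multiplication $m_f$ | $f\omega$ | $X^r_k\to X^r_k$ | $f\in B^r$ |
| extrusion $E_V$ | $i_V\omega$ | $X^r_k\to X^r_{k+1}$ | $V\in B^r$ |
| retraction $E_V^\dagger$ | $V^\flat\wedge\omega$ | $X^r_k\to X^r_{k-1}$ | $V\in B^r$ |
| complement $\perp$ | $\star\omega$ | $X^r_k\to X^r_{n-k}$ | |
| pushforward $F_*$ | $F^*\omega$ | $X^r_k(U)\to X^r_k(U')$ | $DF\in B^r$ ($B^{r-1}$ suffices if $k=0$, $r\ge1$) |
| boundary $\partial$ | $d\omega$ | $X^r_k\to X^{r+1}_{k-1}$ | |
| prederivative $P_V$ | $L_V\omega$ | $X^r_k\to X^{r+1}_k$ | $V\in B^{r+1}$ |

*Proof.* The first five operators act on elements by $(p;\alpha)\mapsto(F(p);G(p)\alpha)$, with $F$ the identity in the first four cases. The map $G(p)$ is, respectively, multiplication by $f(p)$, wedge product with $V(p)$, contraction with $V(p)$, the transpose of $\star$, and $\Lambda_kDF(p)$. In each case $T^*\omega=(\omega\circ F)G$. Lemma 1 and the extension principle apply.

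Next fix $v\in\mathbb R^n$, and for small $h\ne0$ put $Q_h=h^{-1}\Delta_{hv}(p;\alpha)$. Since $r+1\ge2$, Taylor's formula gives
$$|\langle Q_h,\omega\rangle-(D_v\omega)(p;\alpha)|\le|h|\,|v|^2|\alpha|\,\|\omega\|_{r+1},$$
where $D_v$ is the directional derivative. By (2), $Q_h$ is Cauchy in $X_k^{r+1}$ as $h\to0$. Call its limit $P_v(p;\alpha)$. Then $P_v^*=D_v$ and $\|D_v\omega\|_r\le|v|\|\omega\|_{r+1}$, so $P_v$ extends to $X_k^r\to X_k^{r+1}$.

The last two operators are defined by
$$\partial=\sum_iP_{e_i}E_{e_i}^\dagger,\qquad P_V=\partial E_V+E_V\partial.$$
They are therefore bounded. Their transposes are $\sum_i dx_i\wedge D_{e_i}=d$ and $i_Vd+di_V=L_V$. ∎

The boundary row is Stokes' theorem. Composing it with the $\perp$ row gives the divergence, curl and higher order divergence theorems of [H, §9].

**Corollary C** ([H, §§12.1–12.3]). *Assume the hypotheses of Theorem A.*

(a) *(Stokes' theorem for flowing chains.) We have $\partial[J]_a^b=\int_a^b\partial(J_t)\,dt$. Moreover,*
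$$\langle[J]_a^b,dL_V\eta\rangle=\langle\partial J_b,\eta\rangle-\langle\partial J_a,\eta\rangle$$
*for every $\eta\in B_{k-1}^{r+1}$ for which the left side is defined, that is, for which $dL_V\eta\in B_k^r$.*

(b) *(Reynolds' transport theorem.) If $V\in B^{r+1}$ and $t\mapsto\omega_t$ is differentiable in $B_k^{r+1}$, then*
$$\begin{aligned}\frac d{dt}\langle J_t,\omega_t\rangle&=\langle J_t,\dot\omega_t\rangle+\langle P_VJ_t,\omega_t\rangle=\langle J_t,\dot\omega_t+L_V\omega_t\rangle\\&=\langle J_t,\dot\omega_t\rangle+\langle\partial J_t,i_V\omega_t\rangle+\langle E_VJ_t,d\omega_t\rangle.\end{aligned}$$

*Proof.* (a) The bounded operator $\partial$ commutes with the integral. By Cartan's formula, $dL_V\eta=d\,i_Vd\eta=L_Vd\eta$ as distributions. Apply (1) to $\omega=d\eta$ and use $\partial^*=d$.

(b) By (1) and (2), $J_b-J_a=\int_a^bP_VJ_t\,dt$ in $X_k^{r+1}$. The integrand is continuous, so $\dot J_t=P_VJ_t$ in that space. Apply the product rule to the bounded bilinear pairing $X_k^{r+1}\times B_k^{r+1}\to\mathbb R$, and expand using Theorem B. ∎

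**The inductive limit.** When the coefficient conditions hold for every $r$, these operators commute with the natural maps $X^r\to X^{r+1}$, as one checks on elements. They therefore induce continuous operators on the locally convex inductive limit $\varinjlim X^r$, whose dual is $\bigcap_rB^r$. The same is true of $T_t$ and $\int_a^bT_t\,dt$. Since (5) holds for every $Q\in X_k^r$, the identities above also hold for $r=\infty$.

## 5. Comparison with the printed statement

### 5.1. What (H) requires

By (3) and Lemma 1, condition (H) is equivalent to $A\in B^r$. There are three cases.

- If $k=0$, then $A=0$ and (H) is automatic.
- If $0<k<n$, then (H) means $V\in B^{r+1}$. Indeed, the off-diagonal entries of $DV$ occur, up to sign, among those of $A$. The diagonal entries of $A$ are the sums of $k$ distinct diagonal entries of $DV$, and these sums determine the summands linearly.
- If $k=n$, then (H) means $\operatorname{div}V\in B^r$.

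For $k=0$, pushforward involves no derivative. For $k>0$, the field $V$ is $C^1$ except possibly when $r=1$ and $k=n$. In that case (4) gives
$$M_t(p)=\exp\int_0^t\operatorname{div}V(\phi_s(p))\,ds.$$
By Liouville's formula for Lipschitz flows, this is the continuous representative of $\det D\phi_t$. So (4) describes pushforward in every case.

### 5.2. Condition (H) cannot be omitted

Let $k\ge1$ and $r\ge1$. On the unit ball take $V=\max(x_1,0)^r\,e_1\in B^r$ and $\omega=dx_1\wedge\dots\wedge dx_k$. Then $L_V\omega\notin B^r_k$.

The pushforward also fails to exist. The chains
$$J^s=P_{e_1}^{\,r-1}(se_1;e_1\wedge\dots\wedge e_k)\in X_k^r$$
depend continuously on $s$ near $0$. For $s\ne0$, the flow is smooth near their support $\{se_1\}$, and
$$\langle\phi_{t*}J^s,\omega\rangle=f_t^{(r)}(s),$$
where $f_t$ is the flow of $\dot x=\max(x,0)^r$.

For $s<0$ we have $f_t(s)=s$. For $s>0$ we have $f_t(s)=e^ts$ if $r=1$, and otherwise
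$$f_t(s)=s\big(1-(r-1)ts^{r-1}\big)^{-1/(r-1)}=s+ts^r+\cdots.$$
Thus $f_t^{(r)}$ jumps at $0$, by $e^t-1$ or by $r!\,t$ respectively. For $t\neq0$, no value of $\phi_{t*}J^0$ makes pushforward continuous.

So the printed hypothesis $V\in B^r$ does not by itself make the terms of (1) meaningful. Harrison assumes the stronger condition $V\in B^{r+1}$ in constructing $P_V$, which her proof uses, and in her Reynolds theorem. The same example explains why Theorem B asks for $DF\in B^r$ when $k\ge1$, where [H, §7] prints $B^{r-1}$.

### 5.3. The two definitions of the flowing chain

Put $\theta(p,t)=\phi_t(p)$ and $e=e_{n+1}$. Harrison defines the flowing chain as
$$\theta_*E_e^\dagger\big(J\,\hat\times\,\widetilde{(a,b)}\big).$$
Here $\widetilde{(a,b)}$ is the limit of the midpoint sums $\sum_i h\,(t_i;e)$ as the mesh $h$ tends to $0$. Each of the three operations is extended from Dirac chains by continuity. On elements they give
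$$(p;\alpha)\,\hat\times\,(t;e)=((p,t);\alpha\wedge e)\ \overset{E_e^\dagger}{\longmapsto}\ (-1)^k((p,t);\alpha)\ \overset{\theta_*}{\longmapsto}\ (-1)^k\phi_{t*}(p;\alpha).$$
Her chain is therefore the limit of $(-1)^k\sum_i h\,T_{t_i}Q$ as $h\to0$ and $Q\to J$ through Dirac chains supported near $K$. By Steps 1 and 2, this limit is $(-1)^k\int_a^bJ_t\,dt$.

The factor $(-1)^k$ must be removed for (1) to hold in odd degree. It disappears if the interval is placed first in the product, as it is in the first line of her proof. With that convention the two flowing chains are equal.
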